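\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\bx}{{\bf x}}
\newcommand{\bn}{{\bf n}}
\newcommand{\cA}{{\cal A}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cL}{{\cal L}}
\newcommand{\cD}{{\cal D}}
\newcommand{\im}{\,{\rm Im}\,}
\newcommand{\re}{\,{\rm Re}\,}
\begin{document}

\begin{center}
{\Large\bf Quantum Field Theory with Classical Sources --\\[2mm] Gravitons from Mean Energies}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Skagerstam, Eriksson and Rekdal \cite{SER} obtained the linearized theory of Einstein from expectation values of a second-quantized gravitational field driven by a conserved classical source. We prove the converse and make it quantitative. Let such sources act on any quantum system with a positive Hamiltonian and a unique vacuum. If the mean energy deposited by every source equals the classical radiated energy, then the accessible states form the graviton Fock space and the sources act by displacements. No field operator, commutation relation, locality or Lorentz invariance is assumed. If the energy formula holds only in a space-time region of size $R$, the emitted energy has the Poisson statistics of gravitons up to an error of order $R^{-8}$, and this order is optimal. An error of order $R^{-4}$ holds uniformly in the strength of the source. Finally, we construct a theory whose mean field in a given bounded laboratory is exactly that of Einstein at all times, but whose energy fluctuations exceed those of gravitons by an arbitrarily large factor.
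\end{abstract}

\section{Introduction}

A classical electric current drives the quantized radiation field into a coherent state \cite{Glauber}. The mean field then obeys Maxwell's equations, the mean energy is the classical one, and the photons are Poisson distributed (for the work statistics see, e.g., Ref.\cite{Talkner}). The first two properties do not involve $\hbar$, while the third does. It is natural to ask whether a quantum theory could have the first two without the third.

For weak gravitational fields the direct problem was solved in Ref.\cite{SER}. Starting from the graviton Fock space, the authors recover the linearized Einstein equations, the retarded far-field curvature and the quadrupole formula. Chu and Liu \cite{Chu} have since stressed that the transverse-traceless field is not causal by itself, whereas the full curvature is. The coherent-state description has been applied to black-hole binaries \cite{Kanno}, and counting experiments that would test it have been proposed \cite{MW,Toccacelo}. Ref.\cite{SER} ends by arguing that the emergence of the classical theory predicts gravitons. In that derivation, however, gravitons are an input.

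The known arguments in the opposite direction start from other premises. Weinberg \cite{Weinberg65} assumes a massless spin-two particle. The arguments of Refs.\cite{Belenchia,Carney} start from gravitationally induced entanglement (see Ref.\cite{Mitrakos} for a recent assessment). The Jost--Schroer--Pohlmeyer theorem \cite{Pohlmeyer} identifies a free field from its two-point function, given locality and Poincar\'e covariance. Closest to our approach is the work of Buchholz and Fredenhagen \cite{BF}. They derive the Weyl relations from the time-ordering of external perturbations, together with a postulated operator identity whose phase is the classical action. It is also known that, once the Weyl relations are given, positivity of the energy selects the Fock representation \cite{Weinless}. The idea of fixing a commutator by classical energy transfer goes back to the Thomas--Reiche--Kuhn sum rule and its use by Heisenberg \cite{Heisenberg}.

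In the present paper the only classical input is one number for each source, the mean energy it deposits. We show that this input is equivalent to the quantum theory of Ref.\cite{SER}, up to phases (result I). We then find the optimal accuracy with which a finite laboratory enforces this conclusion (result II), and show that unlimited observation time in a bounded laboratory does not make it exact (result III). To our knowledge these three results are new.

The paper is arranged as follows. Section 2 collects the classical facts that are needed, and Section 3 defines the class of quantum theories considered. Results I, II and III are derived in Sections 4, 5 and 6. Section 7 contains some concluding comments. The estimate for strong sources is proved in an Appendix.

\section{Weak Classical Fields and Absorbing Sources}

We put $\hbar=c=1$ and otherwise keep the conventions of Ref.\cite{SER}. A {\it source} is a real, smooth, symmetric tensor $T^{\mu\nu}$ of compact support in space-time with $\partial_\mu T^{\mu\nu}=0$. It represents a temporary disturbance with no net mass, and no energy condition is imposed. We write $T_s(\bx,t)=T(\bx,t-s)$, and call $T$ {\it later} than $T'$ if it starts after $T'$ has ended.

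The linearized equation $G^{(1)}_{\mu\nu}[h]=-\kappa T_{\mu\nu}$, with $\kappa=8\pi G$, has the retarded solution
\begin{equation}
h^{\rm ret}_{\mu\nu}[T](\bx,t)=4G\int d^3x'\,
\frac{(T_{\mu\nu}-\frac12\eta_{\mu\nu}T^\lambda_\lambda)(\bx',t-|\bx-\bx'|)}{|\bx-\bx'|}\,.
\end{equation}
Let $P_{ij;lm}(\bn)$ be the transverse-traceless (TT) projector for the direction $\bn$. The radiation field at retarded time $u$ is $4G\cA_{ij}/|\bx|$, where
\begin{equation}\label{A}
\cA_{ij}(u,\bn)=P_{ij;lm}(\bn)\int d^3x\,T_{lm}(\bx,u+\bn\cdot\bx)\,.
\end{equation}
We define the {\it amplitude} of $T$ by
\begin{equation}
(\alpha_T)_{ij}(\omega,\bn)=i\sqrt{\frac{G\omega}{2\pi^2}}\int du\,e^{i\omega u}\cA_{ij}(u,\bn)\,,\qquad\omega>0\,.
\end{equation}
It lies in the Hilbert space $\mathfrak h$ of TT tensor functions with scalar product $\av{\alpha,\beta}=\int_0^\infty d\omega\int d^2n\,\alpha^*_{ij}\beta_{ij}$. The delay $T\to T_s$ takes $\alpha$ into $\alpha_s=e^{i\omega s}\alpha$. The classical radiated energy is (see Section 10.4 of Ref.\cite{Weinberg72})
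\begin{equation}\label{energy}
\cE(\alpha_T)=\av{\alpha_T,\omega\alpha_T}=\frac{G}{2\pi}\int du\,d^2n\,(\partial_u\cA_{ij})^2\,,
\end{equation}
which reduces to the quadrupole formula for a slow source.

We also need the gauge-invariant form $I(T,T')=\frac12\int d^4x\,T^{\mu\nu}h^{\rm ret}_{\mu\nu}[T']$. The retarded and advanced Green's functions differ by $2\pi i\,{\rm sgn}(\omega)\delta({\bf k}^2-\omega^2)$. On the light cone, conservation reduces $T^{\mu\nu*}T'_{\mu\nu}-\frac12T^{\mu*}_\mu T'^\nu_\nu$ to the contraction of the TT parts \cite{Weinberg72}. Hence
\begin{equation}\label{I}
I(T,T')-I(T',T)=-2\im\av{\alpha_T,\alpha_{T'}}\,,\qquad I(-\partial_tT,T)=\cE(\alpha_T)\,,
\end{equation}
where the second identity follows from the first and translation invariance.

For a fixed source with amplitude $\alpha$ we put
\begin{equation}
\rho(\omega)=\int d^2n\,|\alpha_{ij}|^2,\quad d\nu=\rho\,d\omega,\quad
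\Delta(s)=\av{\alpha,\alpha_s}=\int e^{i\omega s}d\nu,\quad N=\Delta(0).
\end{equation}
Conservation and symmetry imply $\int d^4x\,T^{\mu\nu}=\int d^4x\,x^\lambda T^{\mu\nu}=0$. The Fourier transform of $T$ on the light cone is thus $O(\omega^2)$, and $\rho$ extends to an odd Schwartz function with
\begin{equation}\label{rho}
\rho(\omega)=\rho_5\,\omega^5+O(\omega^7)\,,\qquad \rho_*\equiv\sup_{\omega>0}\rho(\omega)/\omega^5<\infty\,.
\end{equation}
For any symmetric test tensor $f_{ij}$, the pure stress $T_{ij}=\epsilon_{iab}\epsilon_{jcd}\partial_a\partial_cf_{bd}$, $T_{\mu4}=0$, is a source. Its TT part in momentum space is ${\bf k}^2f^{TT}_{ij}$. It follows that the complex span of all amplitudes is dense in $\mathfrak h$. It also follows that $\rho_5>0$ whenever $\int d^4x\,f_{ij}$ has a non-zero traceless part.

For $0<R\le\infty$ we define a laboratory and a double cone inside it by
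\begin{equation}
\cL_R=\{|\bx|<R,\ |t|<R/2\}\,,\qquad\cD_R=\{|\bx|+|t|<R/2\}\,.
\end{equation}
Radiation emitted in $\cD_R$ can be absorbed within $\cL_R$. To see this we use a cut-off argument of the kind employed in Ref.\cite{BF}. Let $|\bx|+|t|<r<R/2$ on the support of $T$, so that $h^{\rm ret}[T]$ vanishes for $|\bx|\ge r+t$. Choose $r<r'<r''<R/2$ and a smooth function $\xi(t)$ equal to $1$ for $t\le r'$ and to $0$ for $t\ge r''$. Then $\xi h^{\rm ret}$ has compact support, and
\begin{equation}
-G^{(1)}[\xi h^{\rm ret}[T]]/\kappa=T+T^+
\end{equation}
defines a tensor $T^+$ supported in $\cL_R$ at times $r'\le t\le r''$. It is conserved by the Bianchi identity. For a field $h$ of compact support, the TT part of the Fourier transform of $G^{(1)}[h]$ is proportional to $({\bf k}^2-\omega^2)h^{TT}$, so the amplitude of $T+T^+$ is zero. The advanced solution can be treated in the same way. After a change of sign it gives a source $T^-$ in $\cL_R$ at times $t<-r$. We have thus found a later source $T^+$ and an earlier source $T^-$ with
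\begin{equation}\label{abs}
\alpha_{T^+}=-\alpha_T\,,\qquad\alpha_{T^-}=\alpha_T\,.
\end{equation}

\section{Quantum Dynamics with Classical Sources}

We consider a Hilbert space with a self-adjoint Hamiltonian $H$ and, for each source, a unitary operator $S(T)$. The symbol $\doteq$ denotes equality up to a phase factor. We assume:
\begin{itemize}
\item[(Q1)] $H\ge0$, and the kernel of $H$ is spanned by a unit vector $\Omega$.
\item[(Q2)] $S(0)=1$ and $S(T_s)=e^{iHs}S(T)e^{-iHs}$.
\item[(Q3)] $S(T+T')\doteq S(T)S(T')$ if $T$ is later than $T'$.
\end{itemize}
The last two properties hold for the interaction-picture evolution of any Schr\"odinger equation whose Hamiltonian depends on time only through the current value of the source. The coupling may be non-linear and non-local in space. We write $\av A=\av{\Omega,A\Omega}$. The distribution of the emitted energy has the characteristic function
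\begin{equation}
Z_T(t)=\av{S(T)\Omega,\,e^{iHt}S(T)\Omega}\,.
\end{equation}

The emergence of the classical theory can be expressed in two ways:
\begin{itemize}
\item[(M)] For each smooth family of sources $T(\lambda)$ supported in a common compact set, with $T=T(0)$ and $\dot T=\partial_\lambda T(0)$,
\[
\partial_\lambda\av{S(T)\Omega,\,S(T(\lambda))\Omega}\big|_{\lambda=0}=iI(\dot T,T)\,.
\]
\item[(E)] The mean value of $H$ in the state $S(T)\Omega$ is $\cE(\alpha_T)$.
\end{itemize}
For a coupling $-\frac12\int d^3x\,T^{\mu\nu}\hat h_{\mu\nu}$, the left-hand side in (M) is $\frac i2\int d^4x\,\dot T^{\mu\nu}\av{\hat h_{\mu\nu}}_T$. So (M) states that the mean field is the retarded one up to a gauge transformation. By taking $\dot T^{\mu\nu}=\partial_\alpha\partial_\beta F^{\mu\alpha\nu\beta}$, with a test tensor $F$ having the Riemann symmetries, one includes all curvature components at all distances.

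Condition (M) implies (E). Indeed, the family $T_s$ gives $Z_T'(0)=i\cE(\alpha_T)$ by (Q2) and Eq.(\ref{I}). If $p$ is the energy distribution in $S(T)\Omega$, then
\begin{equation}
\int\frac{E\,dp(E)}{1+\epsilon^2E^2}=\int_0^\infty dy\,e^{-y}\,\frac{\im Z_T(\epsilon y)}{\epsilon}\,.
\end{equation}
As $\epsilon\to0$ the left-hand side increases to the mean energy. The right-hand side tends to $\cE(\alpha_T)$ by dominated convergence.

The standard example is the Fock space over $\mathfrak h$, with the free Hamiltonian $H_0$ and
\begin{equation}\label{S0}
S_0(T)=e^{i\phi(T)}U(\alpha_T)\,,\qquad\phi(T)=\tfrac12I(T,T)\,.
\end{equation}
Here $U(\alpha)=\exp(a^*(\alpha)-a(\alpha))$ obeys $U(\alpha)U(\beta)=e^{-i\im\av{\alpha,\beta}}U(\alpha+\beta)$. Apart from its phase, $S_0$ is the evolution operator of Ref.\cite{SER}. It satisfies (Q1)--(Q3). It also satisfies (M), because Eq.(\ref{I}) gives
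\begin{equation}\label{conn}
\dot\phi+\im\av{\alpha_T,\alpha_{\dot T}}=I(\dot T,T)\,.
\end{equation}
Its energy distribution is that of independent quanta with mean number $d\nu(\omega)$ at energy $\omega$, i.e.,
\begin{equation}\label{Z0}
Z^0_T(t)=\exp\int(e^{i\omega t}-1)\,d\nu(\omega)=e^{\Delta(t)-N}\,.
\end{equation}

\section{The Emergence of Gravitons}

We now assume (Q1)--(Q3), and (E) for sources supported in $\cL_R$. By (Q1), a source in $\cL_R$ with zero amplitude has $S(T)\Omega\doteq\Omega$.

Let $T'$ be supported in $\cD_R$ and have amplitude $\beta$. By (Q3) and Eq.(\ref{abs}), $S(T'^+)$ maps both $S(T')\Omega$ and $S(T'^-)\Omega$ to multiples of $\Omega$. It does the same to $S(T'')\Omega$ for any other source $T''$ in $\cD_R$ with amplitude $\beta$, provided that $r$ is chosen large enough for both sources. By unitarity all these vectors agree up to phases. They define a unit vector $\psi_\beta$, up to a phase, with mean energy $\cE(\beta)$.

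Next let $T$ be supported in $\cD_R$, and again use a common $r$. Then $S(T)\psi_\beta\doteq S(T+T'^-)\Omega$. The absorber $(T+T')^+$ returns both this vector and $S(T+T')\Omega$ to the vacuum. Therefore
\begin{equation}\label{rays}
S(T)^{\pm1}\psi_\beta\doteq\psi_{\beta\pm\alpha_T}\,.
\end{equation}
We accordingly assign the amplitude $\pm\alpha_T$ to the operator $S(T)^{\pm1}$.

Let $A$ and $B$ be two such operators, with amplitudes $\alpha$ and $\beta$. Put $B_s=e^{iHs}Be^{-iHs}$, where $s$ ranges over an interval around $0$ in which the delayed source stays in $\cD_R$. For $\psi=\psi_\gamma$, Eq.(\ref{rays}) gives
\begin{equation}
AB_s\psi=c(s)\,B_sA\psi\,,\qquad|c(s)|=1\,.
\end{equation}
The main step is to show that mean energies determine how this phase depends on $s$. Put $V_0=1$, $V_1=B_s$, $V_2=AB_s$, $V_3=B_s^*AB_s$ and $K_j=V_j^*HV_j$. Inserting $B_{s+\epsilon}=e^{iH\epsilon}B_se^{-iH\epsilon}$ into $c(s+\epsilon)=\av{\psi,A^*B^*_{s+\epsilon}AB_{s+\epsilon}\psi}$, we find
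\begin{equation}\label{four}
c(s+\epsilon)=c(s)\,\av{\psi,\,e^{i\epsilon K_3}e^{-i\epsilon K_2}e^{i\epsilon K_1}e^{-i\epsilon K_0}\psi}\,.
\end{equation}
By Eq.(\ref{rays}), the mean values of $K_0,\dots,K_3$ in $\psi$ are
\[
\cE(\gamma)\,,\qquad\cE(\gamma+\beta_s)\,,\qquad\cE(\gamma+\alpha+\beta_s)\,,\qquad\cE(\gamma+\alpha)\,.
\]

No higher moment is needed to differentiate Eq.(\ref{four}). A finite mean $k_j$ implies $\av{\psi,e^{\pm i\epsilon K_j}\psi}=1\pm i\epsilon k_j+o(\epsilon)$, and hence $\|(e^{\pm i\epsilon K_j}-1)\psi\|^2=o(\epsilon)$. For unitary operators $Y$ and $Y'$ we have
\begin{equation}\label{cross}
\av{\psi,(YY'-1)\psi}=\av{\psi,(Y-1)\psi}+\av{\psi,(Y'-1)\psi}+\av{(Y^*-1)\psi,(Y'-1)\psi}\,,
\end{equation}
and $\|(YY'-1)\psi\|\le\|(Y-1)\psi\|+\|(Y'-1)\psi\|$. Repeated use of these relations shows that all cross terms in Eq.(\ref{four}) are $o(\epsilon)$. Since $\cE$ is quadratic, $\gamma$ drops out:
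\[
c'(s)/c(s)=i(k_3-k_2+k_1-k_0)=-2i\re\av{\alpha,\omega\beta_s}\,.
\]
Integration gives
\begin{equation}\label{phase}
c(s)=c(0)\exp\big(-2i\im[\av{\alpha,\beta_s}-\av{\alpha,\beta}]\big)\,.
\end{equation}

For the rest of this section we take $R=\infty$. With $\psi=\Omega$, Eq.(\ref{phase}) yields for all real $s$
\begin{equation}
e^{\av{\alpha,\beta_s}}\av{A^*\Omega,e^{iHs}B\Omega}={\rm const}\cdot e^{\av{\beta_s,\alpha}}\av{B^*\Omega,e^{-iHs}A\Omega}\,.
\end{equation}
The left-hand side is the Fourier transform of a finite measure on $[0,\infty)$, and the right-hand side of one on $(-\infty,0]$. The measure is therefore concentrated at zero. The spectral measure of $\av{\alpha,\beta_s}$ has no atom there, so by (Q1) the weight at zero is $\av A\av B$. Thus
\begin{equation}\label{fact}
\av{AB_s}=e^{-\av{\alpha,\beta_s}}\av A\av B\,.
\end{equation}

The choice $A=B^*$, $s=0$ shows that $\av{S(T)}=\exp(i\vartheta(T)-\|\alpha_T\|^2/2)$ with $\vartheta(T)$ real. We fix the phase of $\psi_\alpha$ by requiring $\av{\Omega,\psi_\alpha}>0$. Then $e^{iHs}\psi_\alpha=\psi_{\alpha_s}$, and Eqs.(\ref{rays}) and (\ref{fact}) give
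\begin{gather}
\av{\psi_\alpha,\psi_\beta}=\exp\big(\av{\alpha,\beta}-\tfrac12\|\alpha\|^2-\tfrac12\|\beta\|^2\big)\,,\\
S(T)\psi_\beta=e^{i\vartheta(T)}e^{-i\im\av{\alpha_T,\beta}}\,\psi_{\alpha_T+\beta}\,.
\end{gather}
The phase in the second line is found by taking the scalar product with $\Omega$. These are the relations obeyed by the coherent states $U(\alpha)|0\rangle$. Those states span the Fock space, since the amplitudes form a real vector space whose complex span is dense in $\mathfrak h$. So $U(\alpha)|0\rangle\mapsto\psi_\alpha$ extends to an isometry which intertwines $H_0$ with $H$ and $e^{i\vartheta(T)}U(\alpha_T)$ with $S(T)$.

If (M) also holds, we compare it with Eq.(\ref{conn}) along the family $\lambda T$. The function $e^{i(\vartheta-\phi)(\lambda T)}$ then has zero derivative, and it equals $1$ at $\lambda=0$. The reverse implications follow from Section 3. We have proved:

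\medskip\noindent{\bf I.} {\it Assume (Q1)--(Q3), and consider the closed subspace generated from $\Omega$ by the operators $S(T)$. Condition (E) holds for all sources if and only if this subspace is unitarily equivalent to the graviton Fock space, with $H=H_0$ and $S(T)\doteq U(\alpha_T)$. In that case $Z_T=Z^0_T$. Condition (M) holds if and only if, in addition, $S(T)=S_0(T)$ on this subspace.}

\section{The Finite-Laboratory Issue}

Result I uses arbitrarily large absorbers. We now keep $R$ finite. Let $T$ be supported in $|\bx|+|t|<R/4$, and let $|t|\le\sigma\equiv R/8$. Throughout, $C$ denotes numerical constants which do not depend on the theory, $T$, $R$ or $t$.

Let $p$ and $q$ be the energy distributions in $S(T)\Omega$ and $S(T)^*\Omega$. Both have mean $\cE(\alpha_T)$. With $\nu^{*j}$ denoting convolution powers, we define the real measures
\begin{equation}
m_+=\sum_{j\ge0}\frac{(-1)^j}{j!}\,\nu^{*j}*p\,,\qquad m_-=\sum_{j\ge0}\frac{(-1)^j}{j!}\,\nu^{*j}*q
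\end{equation}
on $[0,\infty)$. They are finite and have finite first moments. In Eq.(\ref{phase}) we take $A=S(T)^*$ and $B=S(T)$, for which $c(0)=1$. This gives
\begin{equation}\label{RH}
f(s)\equiv e^{-\Delta(s)}Z_T(s)=\int e^{iEs}dm_+(E)=\int e^{-iEs}dm_-(E)\,,\qquad|s|\le2\sigma\,.
\end{equation}
We want to show that $f$ is nearly constant.

We first introduce two auxiliary functions. Fix a real, even, smooth function $w_0$ supported in $(-1,1)$, with $w_0(0)=1$ and a non-negative Fourier transform. Put $w(s)=w_0(s/\sigma)$, $\hat w(E)=\int ds\,e^{iEs}w(s)$, and
\begin{equation}
\Theta(E)=\int_{-\infty}^E\frac{dE'}{2\pi}\,\hat w(E')\,,\qquad
g(E)=E\int\frac{dE'}{2\pi}\,\frac{\hat w(E')}{(1+\sigma^2(E-E')^2)^4}\,.
\end{equation}
Then $\Theta$ is a smooth step, with $\Theta(E)+\Theta(-E)=1$, and $\Theta(-E)$ decreases faster than any power of $\sigma E$ for $E>0$. The function $g$ is a superposition of $\sin Es$ with $|s|\le\sigma$. The ratio $g(E)/E$ lies between two positive numerical multiples of $(1+\sigma^2E^2)^{-4}$. For $E\ge0$ we therefore have
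\begin{equation}\label{g}
0\le E^2\Theta(-E)\le\frac C\sigma\,g(E)\,,\qquad\int_0^\infty dE\,g(E)E^5\le C\sigma^{-7}\,.
\end{equation}

Consider also the operation
\begin{equation}\label{Pi}
\Pi F(t)=\frac12F(t)+\frac1{2\pi i}\,{\rm P}\!\!\int\frac{ds}{s}\,w(s)F(t+s)\,,
\end{equation}
which involves $F$ only on $[t-\sigma,t+\sigma]$. It multiplies $e^{iEt}$ by $\Theta(E)$. The truncated principal-value integrals of $e^{iEs}$ are uniformly bounded, so this rule applies to the Fourier transform of any finite measure.

The first step is to bound the weight of soft states. The imaginary part of Eq.(\ref{RH}) says that $\int\sin Es\;d(m_++m_-)=0$ for $|s|\le2\sigma$. Hence $\int g\,d(m_++m_-)=0$. The terms with $j\ge1$ in $m_++m_-$ are dominated by the positive measure
\[
\mu=\sum_{j\ge1}\frac1{j!}\,\nu^{*j}*(p+q)\,.
\]
By Eq.(\ref{rho}), $\nu^{*j}*(p+q)$ has a density of at most $2N^{j-1}\rho_*E^5$. So $\mu$ has a density of at most $2e^N\rho_*E^5$. It follows that $\int g\,d(p+q)\le\int g\,d\mu$, and that
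\begin{equation}\label{soft}
\int g\,d(p+q+\mu)\le2\int g\,d\mu\le C\rho_*e^N\sigma^{-7}\,.
\end{equation}

The second step is to apply $\Pi$ to $f'$, using each of the two representations in Eq.(\ref{RH}). Equating the results gives
\begin{equation}
f'(t)=i\int E\,\Theta(-E)\big[e^{iEt}dm_+(E)-e^{-iEt}dm_-(E)\big]\,.
\end{equation}
Condition (E) means that $f'(0)=0$. We subtract this equation at $t=0$ and use $|m_+|+|m_-|\le p+q+\mu$. Eqs.(\ref{g}) and (\ref{soft}) then give
\[
|f'(t)|\le|t|\int E^2\Theta(-E)\,d(p+q+\mu)\le C|t|\,\rho_*e^N\sigma^{-8}\,.
\]
Finally, $Z_T(t)-Z_T^0(t)=e^{\Delta(t)}(f(t)-f(0))$ and $|e^{\Delta(t)}|\le e^N$. This proves the first inequality in the following result. The second is proved in the Appendix.

\medskip\noindent{\bf II.} {\it Assume (Q1)--(Q3), and (E) only for sources in $\cL_R$. Let $T$ be supported in $|\bx|+|t|<R/4$, with $\alpha_T\ne0$. For $0<|t|\le R/8$,}
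\begin{gather}
|Z_T(t)-Z^0_T(t)|\le C\,e^{2N}\,\frac{\rho_*t^2}{R^8}\,,\label{IIa}\\
|Z_T(t)-Z^0_T(t)|\le C\,\frac{|t|}{R^4}\sqrt{\frac{\rho_*}{d(t)}}\,,\qquad d(t)=\int(1-\cos\omega t)\,d\nu(\omega)\,.\label{IIb}
\end{gather}

The right-hand side of Eq.(\ref{IIb}) is unchanged when $T$ is multiplied by a constant. The two bounds control the energy distribution down to a resolution of order $\hbar c/R$, and no spectral gap has been assumed. For a nearly monochromatic pulse in a large enough laboratory they force lines at the energies $n\hbar\omega$, with weights close to $e^{-N}N^n/n!$.

The order of Eq.(\ref{IIa}) cannot be improved. Put $L=3R$ and $\omega_j=2\pi j/L$, $j\ge1$. Consider a Bose field with these frequencies only, and let $S(T)$ be the displacement with amplitudes $(2\pi/L)^{1/2}\alpha_T(\omega_j,\bn)$. This theory satisfies (Q1)--(Q3). For a source in $\cL_R$, the function $\cA_{ij}$ is supported in $|u|<L/2$. Parseval's formula for Fourier series and Eq.(\ref{energy}) then show that (E) holds exactly. On the other hand,
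\[
\ln Z_T(t)=\frac{2\pi}L\sum_{j\ge1}\rho(\omega_j)(e^{i\omega_jt}-1)\,.
\]
The odd part of the function $\rho(\omega)(e^{i\omega t}-1)$ begins with $-\rho_5t^2\omega^7/2$. For fixed $T$ and $t$, the Euler--Maclaurin formula with $B_8=-1/30$ therefore gives
\begin{equation}
\frac{Z_T(t)}{Z^0_T(t)}=1-\frac{\rho_5t^2}{480}\Big(\frac{2\pi}{3R}\Big)^8+O(R^{-10})\,.
\end{equation}
As noted in Section 2, there are sources with $\rho_5>0$.

\section{Non-Poissonian Radiation Processes}

The last example is still a free Bose field, and a longer experiment would reveal its discrete spectrum. One might expect result I to be restored if the mean field is known in $|\bx|<R$ for all times. We now show that it is not.

We use a doublet of free chiral fermions on a line with coordinate $u$. It has a positive Hamiltonian $H_F$, which generates translations, and a unique vacuum. We need the following standard facts \cite{CR}. Smooth maps $u\mapsto SU(2)$ that equal $1$ outside a compact set are implemented by a translation-covariant projective unitary representation. For real test functions $a$, the currents $J_k(a)=\int du\,a:\!\psi^*\sigma_k\psi\!:$ are self-adjoint and have zero vacuum mean, and $W_k(a)=e^{iJ_k(a)}$ implements $e^{i\sigma_ka}$. The operators $W_k(a)$ and $W_l(b)$ commute if $a$ and $b$ have disjoint supports. With $\hat a(\omega)=\int du\,e^{i\omega u}a(u)$,
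\begin{gather}
\av{J_k(a)J_l(b)}=\frac{\delta_{kl}}{2\pi^2}\int_0^\infty d\omega\,\omega\,\hat a^*\hat b\,,\label{JJ}\\
W_k(a)W_k(b)=e^{-i\im\av{J_k(a)J_k(b)}}\,W_k(a+b)\,,\label{WW}\\
W_1(b)^*J_3(a)W_1(b)=J_3(a\cos2b)-J_2(a\sin2b)\,,\label{rot}\\
W_k(a)^*H_FW_k(a)=H_F-J_k(a')+\frac1{2\pi}\int du\,a'^2\,.\label{HF}
\end{gather}

Choose a source $T^0$ in $|\bx|<R$ with non-zero amplitude. Choose also a real, smooth TT tensor field $e_{ij}(\bn)$ with $\int d^2n\,e_{ij}e_{ij}=1$ which is not orthogonal to the radiation of $T^0$. Split each amplitude as $\alpha=\alpha^\parallel+\alpha^\perp$, where $\alpha^\parallel$ is the part along $e_{ij}$. For a length $L>2R$ we define
\begin{equation}
f_1(u)=\sqrt{\frac G2}\int d^2n\,e_{ij}(\bn)\cA_{ij}(u,\bn)\,,\qquad f_3(u)=f_1(u+L)\,.
\end{equation}
By Eq.(\ref{JJ}), any two sources $T$ and $\tilde T$ satisfy
\begin{equation}\label{match}
\av{\alpha_T^\parallel,\alpha_{\tilde T}^\parallel}=\av{J_1(f_1)J_1(\tilde f_1)}+\av{J_3(f_3)J_3(\tilde f_3)}\,.
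\end{equation}
We replace the gravitons with angular pattern $e_{ij}$ by the fermions. That is, we take $H=H_0^\perp+H_F$ and, for sources in $|\bx|<R$,
\begin{equation}\label{model}
S(T)=e^{i\phi(T)}\,U(\alpha_T^\perp)\otimes W_3(f_3)W_1(f_1)\,.
\end{equation}

Properties (Q1) and (Q2) are immediate. Suppose that $T$ lies after the time $t_0$ and $\tilde T$ before it. By Eq.(\ref{A}), $f_1$ is supported in $u>t_0-R$ and $\tilde f_3$ in $u<t_0+R-L$. These sets are disjoint, so $W_1(f_1)$ commutes with $W_3(\tilde f_3)$. Property (Q3) then follows from Eq.(\ref{WW}).

The model extends to all sources. Write $f_k(u)=\int dt\,f_k(u;t)$, where $f_k(u;t)$ is the contribution from the source at time $t$. Let the fermionic factor implement the time-ordered exponential of $i[\sigma_3f_3(u;t)+\sigma_1f_1(u;t)]$, with phases chosen covariantly along each orbit of time translations. This obeys (Q3). For sources in $|\bx|<R$ it reduces to $e^{i\sigma_3f_3}e^{i\sigma_1f_1}$, because at each $u$ the $\sigma_3$ term acts after the $\sigma_1$ term.

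To verify (M) in the laboratory we differentiate Eq.(\ref{model}) along a family of sources. By Eq.(\ref{WW}), each factor $W_k$ contributes the number $i\im\av{J_k(f_k)J_k(\dot f_k)}$ and the mean value of $iJ_k(\dot f_k)$ in the state on which it acts. For $k=1$ this state is the vacuum and the mean value is zero. For $k=3$ it is $W_1(f_1)\Omega$, and the mean value is zero by Eq.(\ref{rot}). Cross terms are of second order, as in Eq.(\ref{cross}). By Eq.(\ref{match}) the total is $i\dot\phi+i\im\av{\alpha_T,\alpha_{\dot T}}$, which is the value required by Eq.(\ref{conn}). So (M), and hence (E), hold exactly.

The fluctuations are different. With $W=W_3(f_3)W_1(f_1)$, Eqs.(\ref{rot}) and (\ref{HF}) give
\begin{equation}
W^*H_FW\,\Omega=\big[\cE(\alpha^\parallel_T)-J_1(f_1')-J_3(f_3'\cos2f_1)+J_2(f_3'\sin2f_1)\big]\Omega\,.
\end{equation}
Put $z=f_3'e^{2if_1}$. Keeping only the last two currents in the variance, we obtain from Eq.(\ref{JJ})
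\begin{equation}\label{var}
{\rm Var}\,H\ge\frac1{4\pi^2}\int_{-\infty}^\infty d\omega\,|\omega|\,|\hat z|^2
\ge\frac1{2\pi}\Big|\int du\,z^*z'\Big|=\frac1\pi\Big|\int du\,f_3'^2f_1'\Big|\,.
\end{equation}

It remains to find a source for which this cubic expression is not zero. Let $f_0\ne0$ be the function $f_1$ belonging to $T^0$, and let its support lie in an interval of length $\ell$. The correlation $k(s)=\int du\,f_0'(u-s)^2f_0'(u)$ does not vanish identically, since its Fourier transform is a product of two non-zero entire functions. Pick $s$ with $k(s)\neq0$, so that $|s|<\ell$. Take $L>\max(2R,2\ell)$ and $T=T^0+T^0_{L+s}$. The only overlap of $f_3$ with $f_1$ is then that of $f_0(u-s)$ with $f_0(u)$, and the last integral in Eq.(\ref{var}) equals $k(s)$. We have proved:

\medskip\noindent{\bf III.} {\it For every finite $R$ there is a theory obeying (Q1)--(Q3) in which (M) and (E) hold exactly for all sources in $|\bx|<R$, of any duration, and which has the following property. For a suitable source $T$ in this region, the energy variance in $S(\lambda T)\Omega$ is at least a positive constant times $|\lambda|^3$. The graviton value is $\lambda^2\int\omega^2d\nu$.}

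\section{Final Remarks}

The implication from gravitons to the linearized Einstein theory, established in Ref.\cite{SER}, is thus an equivalence within the class (Q1)--(Q3). Planck's constant enters only through the evolution operator $e^{-iHt/\hbar}$, and Eq.(\ref{phase}) carries it over to the commutation relations. A quantum theory with a unique vacuum whose radiation from classical sources is not Poissonian must therefore also violate the classical formula for the mean energy, for some source. By result II, a deviation larger than the stated bounds requires a violation already inside the laboratory. By result III, some allowance for the size of the laboratory is unavoidable.

The assumptions should be kept in mind. Quantum mechanics is assumed, so nothing here shows that gravity is quantum rather than classical (cf.\ Ref.\cite{CDR}). Condition (E) is taken to be exact, also for sources that radiate about one graviton or less. As in Ref.\cite{SER}, the non-linear terms of general relativity are left out. We have not treated degenerate vacua or an approximate version of (E). Nor do we know whether the order $R^{-8}$ holds uniformly in the strength of the source.

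\appendix
\section{Strong Sources}

We prove Eq.(\ref{IIb}) by building the source up in small steps, in the spirit of the Stein--Tikhomirov method for characteristic functions \cite{Tikhomirov}. Put $\alpha=\alpha_T$, $\gamma=\alpha_t-\alpha$, $d=d(t)=\|\gamma\|^2/2$ and $\delta=\rho_*t^2/R^8$. For an integer $n$ with $n^2\ge N$, let $X_s=S(T_s/n)$ and $X=X_0$. Applying Eq.(\ref{phase}) with $A=B=X_s$, for which $c(0)=1$, gives
\begin{equation}\label{XX}
X_sX_{s'}=e^{-2i\im\av{\alpha_s,\alpha_{s'}}/n^2}X_{s'}X_s\,,\qquad|s|,|s'|\le2\sigma\,.
\end{equation}
This holds on the span of the vectors $\psi_\beta$, which is invariant under all $X_s^{\pm1}$. Define $\zeta_j=\av{X^{-j}X_t^j}$. Then $\zeta_0=1$, and $\zeta_n=Z_T(t)$ by Eq.(\ref{rays}).

For $0\le j<n$ put $\lambda=j/n$ and $M=X^{-j-1}X_t^j$. The total amplitude of $M$ is $\beta=\lambda\gamma-\alpha/n$. Let $u(s)=\av{MX_s}$ and $v(s)=\av{X_sM}$. Eq.(\ref{XX}) yields
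\begin{equation}
u(t)=\zeta_{j+1}\,,\qquad u(0)=e^{2i\lambda\im\Delta(t)/n}\zeta_j\,,\qquad v=e^{-i\eta}u\,,
\end{equation}
where $\eta(s)=2\im\av{\alpha_s,\beta}/n$. With $\Lambda F=\Pi F(t)-\Pi F(0)$, the spectral theorem gives
\begin{align}
\Lambda u&=u(t)-u(0)-\av{M^*\Omega,\,\Theta(-H)(e^{iHt}-1)X\Omega}\,,\\
\Lambda v&=\av{X^*\Omega,\,\Theta(-H)(e^{-iHt}-1)M\Omega}\,.
\end{align}
We estimate both scalar products by the Schwarz inequality, letting the function of $H$ act on $X\Omega$ and $X^*\Omega$, respectively. By Eq.(\ref{g}), and Eq.(\ref{soft}) for the source $T/n$, each is at most $C\sqrt\delta/n$ in modulus.

Since $|e^{iy}-1|^2\le2|y|$, we have $|u(s)-u(s')|\le(2|s-s'|\cE(\alpha))^{1/2}/n$. Moreover, $\eta$ and $\eta'$ are $O(1/n)$. Hence $u-v=iu(0)\eta+O(n^{-2})$ in the H\"older norm of exponent $1/2$, uniformly in $j$. By Eq.(\ref{Pi}), $\Lambda$ is bounded in this norm. A direct evaluation gives
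\begin{equation}
i\Lambda\eta=-\frac\lambda n\,\Gamma+O(n^{-2})\,,\qquad\Gamma=\av{\gamma,(1-2\Theta(-\omega))\gamma}\ge0\,.
\end{equation}
We arrive at the recursion
\begin{equation}
\zeta_{j+1}=\Big(1-\frac{\lambda\Gamma}n\Big)e^{2i\lambda\im\Delta(t)/n}\zeta_j+r_j\,,\qquad|r_j|\le\frac{C\sqrt\delta}n+O(n^{-2})\,.
\end{equation}
Iterating and letting $n\to\infty$, we find
\begin{equation}\label{stein}
\big|Z_T(t)-e^{-\Gamma/2+i\im\Delta(t)}\big|\le C\sqrt\delta\int_0^1d\lambda\,e^{-(1-\lambda^2)\Gamma/2}\le C\sqrt\delta\,\min(1,2/\Gamma)\,.
\end{equation}

This has to be compared with $Z^0_T(t)=e^{-d+i\im\Delta(t)}$. By Eq.(\ref{rho}),
\[
0\le2d-\Gamma\le2t^2\rho_*\int_0^\infty d\omega\,\omega^7\Theta(-\omega)\le C_1\delta
\]
with a numerical constant $C_1$. If $C_1\delta\le d$, then $\Gamma\ge d$. The right-hand side of Eq.(\ref{stein}) is then at most $C(2\delta/d)^{1/2}$, and
\[
0\le e^{-\Gamma/2}-e^{-d}\le\tfrac12C_1\delta\,e^{-d/2}\le(C_1\delta/d)^{1/2}\,.
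\]
If $C_1\delta>d$, the trivial bound $|Z_T-Z_T^0|\le2$ suffices. In both cases Eq.(\ref{IIb}) follows.

\end{document}
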